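\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rate}{rate}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\PP}{\mathbb{P}}

\title[The rate of generic Gorenstein algebras]
{An elementary computation of the rate of generic Gorenstein $K$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
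Boij, De Negri, De Stefani and Rossi proved that the Backelin rate of a
generic Artinian Gorenstein algebra of embedding dimension $n\ge4$ and
socle degree $s\ge3$ equals $\lfloor s/2\rfloor$. The main difficulty is
to show that, for odd $s$, the defining ideal has all its generators in
one degree. We obtain this from a short induction which uses only linear
algebra: one perturbs a tensor product with $K[z]/(z^2)$. This leads to
a self-contained proof of their theorem, valid in every characteristic.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

Fix a field $K$ and the standard graded polynomial ring
$R=K[x_1,\dots,x_n]$. Let $I$ be a nonzero homogeneous ideal contained in
$(x_1,\dots,x_n)^2$, and let $\m$ be the homogeneous maximal ideal of
$A=R/I$. For a finitely generated graded $A$-module $M$ put
$t_i^A(M)=\sup\{d\mid \Tor_i^A(M,K)_d\ne0\}$, and define $t_i^R(M)$ in
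the same way. Backelin \cite{Ba} introduced the invariant
\[
  \rate(A)=\sup_{i\ge2}\frac{t_i^A(K)-1}{i-1},
\]
whose smallest possible value, $1$, characterizes Koszul algebras. Write
$m(I)=t_1^R(A)$ for the top degree of a minimal generator of $I$. Since
$t_2^A(K)=m(I)$ (see \cite[Theorem 2.3.2]{BH}), we always have
\begin{equation}\label{lower}
  \rate(A)\ge m(I)-1 .
\end{equation}

Equality is known for several families, such as monomial quotients
\cite{Ba}. Among Artinian Gorenstein algebras, Conca, Rossi and Valla
\cite{CRV} showed that the generic one with $n\ge3$ and socle degree
three is Koszul. Boij, De Negri, De Stefani and Rossi \cite{BDDR}
extended this to all higher socle degrees. Our purpose is to give a
simpler proof of their result.

\begin{theoremx}\label{thmA}
For $n\ge4$ and $s\ge3$, a generic Artinian Gorenstein graded
$K$-algebra of embedding dimension $n$ and socle degree $s$ has rate
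$\lfloor s/2\rfloor$.
\end{theoremx}

For $s\ge4$ the proof in \cite{BDDR} has two parts. The first bounds the
rate in terms of $m(I)$, by means of an exact formula for the Poincar\'e
series which rests on work of Rossi and \c{S}ega \cite{RS} on Golod
homomorphisms. Limbu, \c{S}ega and Vraciu \cite[Theorem 3.9]{LSV} have
since derived upper bounds for the rate directly from Serre's inequality.
Their bound is enough here, and we follow them in
Section~\ref{sec:series}.

The second part determines $m(I)$. It settles the case of the first Betti
number in a conjecture of Boij \cite{Bo}.

\begin{theoremx}\label{thmB}
For $n\ge4$ and $s\ge3$, the ideal defining a generic Artinian Gorenstein
graded $K$-algebra of embedding dimension $n$ and socle degree $s$ is
generated by forms of degree $\lfloor s/2\rfloor+1$.
\end{theoremx}

Only odd $s$ is difficult. In \cite{BDDR} a level monomial algebra is
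built by a case analysis and lifted to a reduced set of points. The
canonical module of the points is then embedded as an ideal of prescribed
initial degree, and the quotient is the required example. The paper
\cite{LSV} quotes this result. For $s=5$ and for $s\equiv3\pmod4$,
examples can also be extracted from the neighborly polytopes of Novik and
Zheng \cite{NZ}. See also \cite{BTW} for generators of the apolar
algebras of general hyperplane arrangements.

The new contribution of this note is a proof of Theorem~\ref{thmB} which
needs none of these constructions. For $s=2r+1$, the unwanted generators
are dual to the solutions of the linear equations $x_if_j=x_jf_i$, with
$f_i\in A_r$, taken modulo the trivial solutions $f_i=hx_i$. When
$A=B\otimes_KK[z]/(z^2)$, with $B$ compressed Gorenstein of socle degree
$2r$, a direct calculation shows that every solution is trivial modulo
$z^2$. The solutions divisible by $z^2$ are removed by a perturbation,
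supplied by the same statement in socle degree $s-4$; for $s=5$ we write
the perturbation down. Splitting a rank problem into a trace on a divisor
and a residual problem is the idea of Hirschowitz's \emph{m\'ethode
d'Horace} \cite{Hi}. Our divisor is the double hyperplane $z^2=0$.

Section~\ref{sec:generic} contains this argument, followed by a proof of
the case $s=3$ along the lines of \cite{CRV}. Apart from \eqref{lower},
the facts we take for granted are Serre's inequality, Macaulay's
correspondence, the self-duality of Gorenstein resolutions, and basic
properties of Koszul complexes and of the Zariski topology.

\section{The Poincar\'e series and the rate of a compressed algebra}
\label{sec:series}

Set $P^A_M(u,v)=\sum_{i,d}\dim_K\Tor_i^A(M,K)_d\,u^iv^d$, and similarly
over $R$. Serre's inequality (see \cite[Proposition 3.3.2]{Av}), in its
graded form, is the coefficientwise bound
\begin{equation}\label{serre}
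  P^A_K(u,v)\le\frac{(1+uv)^n}{1-u\,(P^R_A(u,v)-1)} .
\end{equation}
The following consequence is part of \cite[Theorem 3.9]{LSV}.

\begin{lemma}\label{lem:serre}
Let $r\ge1$. If $t_j^R(A)\le rj+1$ for $1\le j\le n$, then
$\rate(A)\le r$.
\end{lemma}

\begin{proof}
Expand the right side of \eqref{serre} as a geometric series. Each
nonconstant monomial $u^iv^d$ which occurs is a product of $k\ge1$
factors, each equal to $uv$ or to some $u^{j+1}v^e$ with $e\le rj+1$.
Every such factor $u^av^b$ satisfies $b\le ra-(r-1)$. Adding up, we get
$d\le ri-k(r-1)\le r(i-1)+1$.
\end{proof}

Assume now that $A$ is Artinian Gorenstein of socle degree $s$, and put
$r=\lfloor s/2\rfloor$. Its minimal free resolution over $R$ is self-dual
and ends with $R(-n-s)$. Thus
\begin{equation}\label{dual}
  \Tor_j^R(A,K)_d\cong\bigl(\Tor_{n-j}^R(A,K)_{n+s-d}\bigr)^* .
\end{equation}

\begin{definition}
The algebra $A$ is \emph{compressed} if $I_r=0$.
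\end{definition}

By the symmetry of the Hilbert function, this is equivalent to the usual
condition $\dim_KA_i=\min\{\dim_KR_i,\dim_KR_{s-i}\}$ for all $i$.

\begin{proposition}\label{prop:shifts}
Let $A=R/I$ be compressed of socle degree $s$, and let
$r=\lfloor s/2\rfloor$.
\begin{enumerate}
\item We have $t_j^R(A)\le j+s-r$ for $1\le j\le n-1$.
\item If $n\ge4$, $s\ge4$ and $m(I)=r+1$, then $\rate(A)=r$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since $I$ starts in degree at least $r+1$, we have
$\Tor_i^R(A,K)_e=0$ whenever $i\ge1$ and $e<i+r$. So the space
\eqref{dual} can be nonzero only if $n+s-d\ge n-j+r$.

(2) We check the hypothesis of Lemma~\ref{lem:serre}, noting that $r\ge2$
and $s\le2r+1$. For $j=1$ it is our assumption on $m(I)$. For
$2\le j\le n-1$, part (1) gives $t_j^R(A)\le j+r+1\le rj+1$. Finally
$t_n^R(A)=n+s\le n+2r+1\le rn+1$, because $(n-2)(r-1)\ge2$. Hence
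$\rate(A)\le r$, and \eqref{lower} gives equality.
\end{proof}

\section{Generic Gorenstein $K$-algebras and their rate}
\label{sec:generic}

Given a nonzero linear functional $\lambda\in R_s^*$, let $I_\lambda$ be
the ideal whose elements of degree $d$ are the forms $p\in R_d$ with
$\lambda(pR_{s-d})=0$, and set $A_\lambda=R/I_\lambda$. Here $R_i=0$ for
$i<0$. By Macaulay's correspondence \cite{IK}, the $A_\lambda$ are
exactly the graded Artinian Gorenstein quotients of $R$ of socle degree
$s$, and $A_\lambda$ determines $\lambda$ up to a scalar. A property is
said to hold \emph{generically} if it holds for all $\lambda$ in a
nonempty Zariski open subset of $R_s^*$, or equivalently of the
associated projective space.

Graded Betti numbers do not change under field extension, and every
nonzero polynomial over $\overline K$ divides a nonzero polynomial over
$K$. It is therefore enough to prove Theorems~\ref{thmA} and~\ref{thmB}
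over $\overline K$. From now on $K$ is algebraically closed.

We first recall a result of Iarrobino \cite{Ia}, with a proof.

\begin{lemma}\label{lem:compressed}
For $n\ge2$ and $s\ge2$, the algebra $A_\lambda$ is generically
compressed.
\end{lemma}

\begin{proof}
Let $r=\lfloor s/2\rfloor$. The condition $(I_\lambda)_r=0$ says that a
matrix depending linearly on $\lambda$ has independent rows, so one
example suffices. Choose points $P_1,\dots,P_N\in K^n$, with first
coordinate $1$, such that evaluation $R_r\to K^N$ is bijective. Let
$h_1,\dots,h_N\in R_r$ satisfy $h_i(P_j)=\delta_{ij}$, and set
$\lambda(p)=\sum_jp(P_j)$. If $f\in(I_\lambda)_r$, then
$f(P_i)=\lambda(fh_ix_1^{s-2r})=0$ for all $i$, so $f=0$.
\end{proof}

\subsection{Generators in odd socle degree}

Let $s=2r+1$ with $r\ge1$. We write $e_1,\dots,e_n$ for the standard
basis of $R^n$, we set $\xx=(x_1,\dots,x_n)$ and
$f\cdot g=\sum_if_ig_i$, and we consider the vector spaces
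\[
  U_r=(R_r)^n/R_{r-1}\xx,\qquad
  W_r=\{g\in(R_{r+1})^n\mid \xx\cdot g=0\}.
\]
Each $\lambda\in R_{2r+1}^*$ defines a bilinear form
\[
  \beta_\lambda\colon U_r\times W_r\longrightarrow K,\qquad
  \beta_\lambda([f],g)=\lambda(f\cdot g).
\]
This is a Koszul flattening of $\lambda$, of the kind studied by
Landsberg and Ottaviani \cite{LO}. The Koszul complex on $\xx$ is acyclic
over $R$, so $W_r$ is spanned by the vectors $h(x_ie_j-x_je_i)$ with
$h\in R_r$. Consequently $[f]$ lies in the left kernel of $\beta_\lambda$
if and only if
\begin{equation}\label{minors}
  x_if_j-x_jf_i\in I_\lambda\qquad\text{for all } i,j .
\end{equation}
Call $\lambda$ \emph{good} if this left kernel is zero. Goodness is an
open condition on $\lambda$.

\begin{lemma}\label{lem:criterion}
If $\lambda\in R_{2r+1}^*$ is good and $A=A_\lambda$ is compressed, then
$I_\lambda$ has no minimal generator of degree $r+2$.
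\end{lemma}

\begin{proof}
By \eqref{dual}, the space $\Tor_1^R(A,K)_{r+2}$ is dual to
$\Tor_{n-1}^R(A,K)_{n-1+r}$. Computed from the Koszul complex, the latter
is the homology of
\[
  A_{r-1}\xrightarrow{\ h\mapsto h\xx\ }(A_r)^n
  \xrightarrow{\ f\mapsto(x_if_j-x_jf_i)_{i<j}\ }(A_{r+1})^{\binom n2}.
\]
As $A_{r-1}=R_{r-1}$ and $A_r=R_r$, this homology is the left kernel of
$\beta_\lambda$.
\end{proof}

We now describe the functional to be perturbed. Let $n\ge3$, and put
$S=K[x_1,\dots,x_{n-1}]$ and $z=x_n$. By Lemma~\ref{lem:compressed} there
is a Gorenstein quotient $S/J$ of socle degree $2r$ with $J_r=0$. Then
$(S/J)\otimes_KK[z]/(z^2)$ is Gorenstein of socle degree $2r+1$. Hence
there is $\mu\in R_{2r+1}^*$ with
\begin{equation}\label{mu}
  I_\mu=JR+(z^2).
\end{equation}

\begin{lemma}\label{lem:kernel}
Every element of the left kernel of $\beta_\mu$ has the form $[z^2f']$
with $f'\in(R_{r-2})^n$.
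\end{lemma}

\begin{proof}
Let $f\in(R_r)^n$ satisfy \eqref{minors} for $\mu$. All congruences below
are modulo $z^2$. Write $f_i\equiv a_i+zb_i$ with $a_i\in S_r$ and
$b_i\in S_{r-1}$. After subtracting $b_n\xx$ from $f$, we may assume that
$b_n=0$.

For $i<n$, the form $x_if_n-zf_i\equiv x_ia_n-za_i$ lies in $I_\mu$. This
means that $x_ia_n\in J$ and $a_i\in J$. In particular the class of $a_n$
is in the socle of $S/J$. That socle lives in degree $2r>r$, so
$a_n\in J$ as well. Since $J_r=0$, all the $a_i$ vanish.

For $i,j<n$ we now have $x_if_j-x_jf_i\equiv z(x_ib_j-x_jb_i)$, and so
$x_ib_j-x_jb_i\in J_r=0$. As $S$ has at least two variables, there is
$h\in S_{r-2}$ with $b_i=hx_i$ for all $i<n$. Therefore $f\equiv zh\xx$.
\end{proof}

The perturbation is governed by a standard fact from linear algebra.

\begin{lemma}\label{lem:perturb}
Let $\beta,\gamma\colon U\times W\to K$ be bilinear forms on finite
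dimensional spaces, and let $U^0$ and $W^0$ be the left and right kernels
of $\beta$. If the restriction of $\gamma$ to $U^0\times W^0$ has zero
left kernel, then so does $\beta+c\gamma$ for all but finitely many
$c\in K$.
\end{lemma}

\begin{proof}
Choose bases in which $\beta$ has matrix
$\left(\begin{smallmatrix}E&0\\0&0\end{smallmatrix}\right)$, with $E$ an
identity matrix. For $c\ne0$, dividing the lower rows of $\beta+c\gamma$
by $c$ gives a matrix
\[
  \begin{pmatrix}E+c\gamma_{11}&c\gamma_{10}\\
  \gamma_{01}&\gamma_{00}\end{pmatrix}
\]
of the same rank. The rows of $\gamma_{00}$ are independent by
hypothesis. So the displayed matrix has independent rows at $c=0$, and
hence for all but finitely many $c$.
\end{proof}

\begin{theorem}\label{thm:good}
For all $n\ge4$ and $r\ge1$ there is a good functional on $R_{2r+1}$.
\end{theorem}

\begin{proof}
We argue by induction on $r$, with $J$ and $\mu$ as in \eqref{mu}. If
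$r=1$, then $\mu$ is good by Lemma~\ref{lem:kernel}, because $R_{-1}=0$.

Let $r\ge2$. The right kernel $W^0$ of $\beta_\mu$ contains every vector
of $W_r$ with entries in $I_\mu$. In particular it contains $z^2W_{r-2}$.
We shall find $\nu\in R_{2r+1}^*$ such that, for $f'\in(R_{r-2})^n$,
\begin{equation}\label{goal}
  \nu(z^2f'\cdot g)=0\ \text{ for all } g\in W^0
  \quad\Longrightarrow\quad f'\in R_{r-3}\xx .
\end{equation}
The conclusion of \eqref{goal} gives $[z^2f']=0$ in $U_r$.
Lemmas~\ref{lem:kernel} and~\ref{lem:perturb}, with $\beta=\beta_\mu$ and
$\gamma=\beta_\nu$, then show that $\mu+c\nu$ is good for general $c$.

\smallskip
\emph{Case $r\ge3$.} By induction there is a good functional $\lambda'$
on $R_{2r-3}$. Choose $\nu$ with $\nu(z^4p)=\lambda'(p)$ for all
$p\in R_{2r-3}$. Taking $g=z^2g'$ in \eqref{goal}, we get
$\lambda'(f'\cdot g')=0$ for all $g'\in W_{r-2}$. Since $\lambda'$ is
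good, $f'\in R_{r-3}\xx$.

\smallskip
\emph{Case $r=2$.} Put $m=n-1\ge3$. The algebra $S/J$ has socle degree
$4$, so $\dim_K(S/J)_3=m$, and
\[
  m\dim_KJ_3-\dim_KS_4
  =m\binom{m+2}{3}-m^2-\binom{m+3}{4}
  =\frac m8\bigl((m+2)(m^2-1)-8m\bigr)>0 .
\]
Hence there is a relation $x_1q_1+\dots+x_mq_m=0$ with all $q_i\in J_3$
and some $q_k\ne0$. The vector $q=(q_1,\dots,q_m,0)$ belongs to $W^0$.
Since $z^4R_1\cap z^2S_3=0$, we can choose $\nu\in R_5^*$ with
\[
  \nu(z^4x_i)=\delta_{ik}\quad(1\le i\le n),\qquad \nu(z^2q_k)=1 .
\]
Let $f'\in K^n$ satisfy the hypothesis of \eqref{goal}. For $j\ne k$, the
choice $g=z^2(x_ke_j-x_je_k)$ gives $f'_j=0$. The choice $g=q$ then gives
$f'_k=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $r=\lfloor s/2\rfloor$. For generic $\lambda$, the algebra
$A_\lambda$ is compressed by Lemma~\ref{lem:compressed}. By
Proposition~\ref{prop:shifts}(1), the minimal generators of $I_\lambda$
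have degrees between $r+1$ and $s-r+1$. This proves the theorem when
$s=2r$. When $s=2r+1$, a generic $\lambda$ is also good, by
Theorem~\ref{thm:good} and openness, and Lemma~\ref{lem:criterion} rules
out the degree $r+2$.
\end{proof}

\begin{remark}
In Theorem~\ref{thm:good} the hypothesis $n\ge4$ is used only to produce
the relation $q$ when $r=2$. For $n=3$ the ideal $J$ is then a complete
intersection of two cubics, which has no linear relation. The induction
still works for $n=3$ and odd $r$. This matches the parity restriction in
three variables noted in \cite{BDDR}.
\end{remark}

\subsection{The rate}

Lemma~\ref{lem:serre} is too weak for $s=3$. This case is
\cite[Theorem 6.3]{CRV}. For completeness we include a proof, which is a
characteristic-free version of the Koszul filtration argument given
there.

\begin{proposition}\label{prop:cubic}
For $n\ge3$ and generic $\lambda\in R_3^*$, the algebra $A=A_\lambda$ is
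Koszul.
\end{proposition}

\begin{proof}
Consider the triples $(\lambda,Ka,Kb)$, where $\lambda\in R_3^*$ and
$a,b$ are nonzero linear forms with $\lambda(abR_1)=0$. They form a
vector bundle $\Gamma$ over $\PP^{n-1}\times\PP^{n-1}$, so $\Gamma$ is
irreducible. The projection $\Gamma\to R_3^*$ is surjective: the
determinant of the matrix $(\lambda(ax_ix_j))_{i,j}$ is homogeneous of
degree $n$ in $a$, so it vanishes at some $a\ne0$, and a kernel vector
provides $b$. On $\Gamma$ this matrix has rank at most $n-1$, and so does
the analogous matrix for $b$. The conditions that both ranks equal $n-1$
and that $(I_\lambda)_1=0$ are open. They hold at $(\mu,Kz,Kz)$, where
$\mu$ is given by \eqref{mu} with $r=1$, so they define a dense subset of
$\Gamma$. By Chevalley's theorem its image contains a nonempty open set.
Thus, generically, $A$ has Hilbert function $(1,n,n,1)$ and contains
linear forms $a,b$ with
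\[
  ab=0,\qquad \dim_KaA_1=\dim_KbA_1=n-1 .
\]

The ideals $(a)$ and $(b)$ have Hilbert function $(0,1,n-1,1)$, so each
has half the length of $A$. It follows that $0:a=(b)$ and $0:b=(a)$.
Hence $D=A/(a)$ is isomorphic to $(b)$ up to a shift. It has Hilbert
function $(1,n-1,1)$, and its socle is $D_2$. In particular, a proper
homogeneous ideal of $D$ which contains a nonzero linear form contains
$D_2$, and so is generated by linear forms.

Let $\mathcal F$ consist of $0$, of $(b)$, and of all ideals of $A$ which
are generated by linear forms and contain $a$. We claim that every
nonzero $L\in\mathcal F$ can be written as $L=L'+(\ell)$, where
$L'\in\mathcal F$, $\ell\in A_1\setminus L'$ and $L':\ell\in\mathcal F$.
For $L=(a)$ or $L=(b)$ take $L'=0$. Otherwise let $L'$ be generated by a
hyperplane of $L_1$ containing $a$, and pick $\ell\in L_1\setminus L'$.
The proper ideal $L':\ell$ contains $a$. Its image in $D$ contains the
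kernel of $\ell\colon D_1\to D_2$, which is nonzero because $n-1>1$. So
this image is generated by linear forms, and the claim follows.

The exact sequence $0\to(A/(L':\ell))(-1)\to A/L'\to A/L\to0$ gives
\[
  t_i^A(A/L)\le\max\{t_i^A(A/L'),\ t_{i-1}^A(A/(L':\ell))+1\}.
\]
By induction on $i$, and for fixed $i$ on $\dim_KL_1$, we obtain
$t_i^A(A/L)\le i$ for all $L\in\mathcal F$. Taking $L=\m$ shows that $A$
is Koszul.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
For $s=3$ the rate is $1$ by Proposition~\ref{prop:cubic}. For $s\ge4$, a
generic $A=R/I$ is compressed by Lemma~\ref{lem:compressed}, and
$m(I)=\lfloor s/2\rfloor+1$ by Theorem~\ref{thmB}.
Proposition~\ref{prop:shifts}(2) then gives
$\rate(A)=\lfloor s/2\rfloor$.
\end{proof}

\end{document}
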